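\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Aop}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Dt}{\frac{\mathrm d}{\mathrm dt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of stability of electro-kinetic flows]
{A short proof of global well-posedness and stability of electro-kinetic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier-Stokes-Nernst-Planck-Poisson system with arbitrarily many species, impermeable walls and a Robin condition for the potential. Bothe, Fischer and Saal proved that in a bounded planar domain its strong solutions are global and converge exponentially to a steady state determined by the masses. We give a short proof of this theorem. A single differential inequality leads from the free energy directly to an $H^1$-bound for velocity and concentrations, and replaces the usual chain of $L^p$-estimates. The decay needs neither an indirect argument nor a logarithmic Sobolev inequality, and it is obtained in $H^1$. A short proof of local well-posedness in every dimension is included.
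\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

An electrical field can pump an electrolyte through a narrow channel: the field pulls on the dissolved ions, and the ions drag the solvent along. The effect originates in layers near the walls in which the mixture is not electrically neutral. A model for such flows therefore couples the Navier-Stokes and Nernst-Planck equations to a Poisson equation for the potential.

Bothe, Fischer and Saal \cite{BFS} showed that this system is locally well-posed in any dimension, and that in two dimensions its solutions are global and converge exponentially to equilibrium. Following Choi and Lui \cite{CL}, they climb from the free energy to $H^1$ in stages. They bound the concentrations in $L^2$ and in $L^4$, the velocity in $H^1$, the concentrations in $L^\infty$ by Moser iteration, then the time derivative of the potential, and finally the concentrations in $H^1$. The exponential rate comes from a two-step argument by contradiction in the manner of Glitzky and H\"unlich \cite{GH}.

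Later work has shortened parts of this route. Constantin and Ignatova \cite{CI}, who impose a Dirichlet condition on the potential, first bound the potential in $L^\infty$. They go on to estimate the concentrations in $L^2(L^2)$, $L^\infty(L^2)$ and $L^\infty(L^p)$, and the field in $L^\infty$, before they reach $H^1$. For the Robin condition, Lee \cite{Lee} treats special cases in three dimensions and passes through $L^2$ and $L^\infty$. Direct proofs of exponential decay by logarithmic Sobolev inequalities are given, in the absence of a fluid, in \cite{AL,AMT,BD}. The closest result on decay is due to Abdo \cite{Abdo}, who includes the fluid and has Dirichlet-Neumann conditions for the potential. He assumes a global positive classical solution, compares it with the Boltzmann state of its own potential, and applies a weighted logarithmic Sobolev inequality.

In this note we show that the intermediate stages can be skipped. Let $\DD$ be the dissipation rate of the free energy, and let $Y$ be the Dirichlet integral of the velocity and of the functions $\zeta_i=c_ie^{z_i\phi}$. We prove that
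\begin{equation}\label{eq_intro}
\Dt Y+Y\le C\DD\,(1+Y),
\end{equation}
where $C$ depends on the solution only through its masses and its initial free energy. As $\DD$ is integrable in time, this gives global existence and a uniform $H^1$-bound at once. The Sobolev inequality for $W^{1,1}\inj L^2$, which is used for \eqref{eq_intro}, also takes the place of the logarithmic Sobolev inequality, and \eqref{eq_intro} converts the decay of the free energy into decay in $H^1$. For the local theory we remove the nonlinear boundary condition by an elliptic lifting with a large parameter, so that no anisotropic trace spaces occur.

To our knowledge \eqref{eq_intro} is new. Several other ingredients are known, and we prove them again to keep the note self-contained. The energy identity and its proof are from \cite{BFS}, as is the idea of finding the steady state as a limit point of a trajectory. The functions $\zeta_i$ are the Slotboom variables of semiconductor theory. They are used in \cite{CL,CI}, and their equation is tested with $\Delta\zeta_i$ in \cite{BFS,Lee}. That the entropy bounds the potential in two dimensions is classical, see \cite{Gr}; our use of Young's inequality for this follows \cite{CI}. Lemma~\ref{lem_convex} is a variant of the comparison in \cite{Abdo} and of the ``entropy sandwich'' of \cite{Chizat,NWS}.

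After describing the model we state the results. Section~\ref{local} contains the local theory, and Section~\ref{global} the proof of \eqref{eq_intro} and of global existence. Steady states are treated in Section~\ref{stat} and the convergence in Section~\ref{asymp}.

\subsection{The mathematical model}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded, connected, smooth domain with outer normal $\nu$. The unknowns are the velocity $u$ and the concentrations $c=(c_1,\dots,c_N)$. Species $i$ has diffusivity $D_i>0$ and charge number $z_i\in\R$. Given constants $\ep,\tau>0$ and a time-independent function $\xi$ on $\pa\Omega$, the charge density $\rho$ and the potential $\phi$ of $c$ are defined by
\begin{equation}\label{eq_poisson}
-\ep\Delta\phi=\rho:=\sum_iz_ic_i\quad\text{in }\Omega,\qquad \pa_\nu\phi+\tau\phi=\xi\quad\text{on }\pa\Omega .
\end{equation}
The diffusive fluxes are
\[
j_i=-D_i(\nabla c_i+z_ic_i\nabla\phi).
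\]
Let $P$ be the Helmholtz projection onto the solenoidal fields $L^p_\sigma$, and put $W^{1,p}_{0,\sigma}=W^{1,p}_0\cap L^p_\sigma$. The Stokes operator is $A_S=-P\Delta$ with $\dom A_S=W^{2,p}\cap W^{1,p}_{0,\sigma}$. With the normalization of \cite{BFS}, where the model is derived, the problem reads
\begin{equation}\label{P}\tag{$P$}
\left.
\begin{aligned}
\pa_tu+A_Su+P\big((u\cdot\nabla)u+\rho\nabla\phi\big)&=0,\\
\pa_tc_i+\divv(c_iu+j_i)&=0\quad\text{in }\Omega,\\
j_i\cdot\nu&=0\quad\text{on }\pa\Omega,\\
(u,c)(0)&=(u^0,c^0).
\end{aligned}\ \right\}
\end{equation}
The pressure is determined up to a constant by
\begin{equation}\label{eq_pressure}
\nabla\pi=(I-P)\big(\Delta u-(u\cdot\nabla)u-\rho\nabla\phi\big).
\end{equation}

\subsection{Main results}

Function spaces and integrals are taken over $\Omega$ unless indicated otherwise, and the same notation serves for scalar and vector-valued functions. We write $\|\cdot\|_p$ for the norm of $L^p$, $H^k=W^{k,2}$ and $H^1_{0,\sigma}=W^{1,2}_{0,\sigma}$. The Sobolev-Slobodeckii spaces are denoted by $W^s_p$. We set
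\begin{align*}
\E^u_T&=W^{1,p}(0,T;L^p_\sigma)\cap L^p(0,T;\dom A_S),\\
\E^c_T&=W^{1,p}(0,T;L^p)\cap L^p(0,T;W^{2,p}),\\
\X_p&=\big(W^{2-2/p}_p\cap W^{1,p}_{0,\sigma}\big)\times W^{2-2/p}_p .
\end{align*}
A \emph{strong solution} on $(0,T)$ is a pair $(u,c)\in\E_T:=\E_T^u\times\E^c_T$ which satisfies \eqref{P} almost everywhere. It is \emph{global} if it is a strong solution for every $T<\infty$.

\begin{theorem}\label{thm_loc}
Let $n\ge2$, $(n+2)/3<p<\infty$, $p\ne3$, $\xi\in W^{3-1/p}_p(\pa\Omega)$ and $(u^0,c^0)\in\X_p$. If $p>3$, assume that $\pa_\nu c_i^0+z_ic_i^0\pa_\nu\phi^0=0$ on $\pa\Omega$, where $\phi^0$ is the potential of $c^0$. Then \eqref{P} has a unique strong solution on an interval $(0,T)$, and $T>0$ can be chosen uniformly for data in a bounded subset of $\X_p$. Moreover,
\[
\nabla\pi\in L^p(0,T;L^p),\qquad \phi\in W^{1,p}(0,T;W^{2,p})\cap L^p(0,T;W^{4,p}).
\]
As long as the solution exists it is unique, the masses $\int c_i$ are conserved, and $c^0\ge0$ implies $c\ge0$.
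\end{theorem}

In the remaining theorems $n=p=2$ and $\xi\in W^{5/2}_2(\pa\Omega)$, so that $\X_2=H^1_{0,\sigma}\times H^1$.

\begin{theorem}\label{thm_glob}
For every $(u^0,c^0)\in\X_2$ with $c^0\ge0$, problem \eqref{P} has a unique global strong solution. It is bounded in $\X_2$, uniformly in time.
\end{theorem}

A \emph{steady state} is a pair $(u,c)\in\dom A_S\times H^2$ with $c\ge0$ which is a time-independent solution of \eqref{P}. We also consider the stationary problem without fluid,
\begin{equation}\label{Ps}\tag{$P_s'$}
\divv j_i=0\quad\text{in }\Omega,\qquad j_i\cdot\nu=0\quad\text{on }\pa\Omega,\qquad i=1,\dots,N.
\end{equation}

\begin{theorem}\label{thm_stat}
For any $m_1,\dots,m_N>0$ there is exactly one steady state $(u^\infty,c^\infty)$ with $\int c_i^\infty=m_i$. It has $u^\infty=0$ and, up to a constant, $\pi^\infty=\sum_ic_i^\infty$. Furthermore, $c^\infty$ is the only nonnegative solution of \eqref{Ps} in $H^2$ with these masses.
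\end{theorem}

\begin{theorem}\label{thm_conv}
Let $(u,c)$ be a solution from Theorem~\ref{thm_glob} with masses $m_i>0$, and let $c^\infty$ be given by Theorem~\ref{thm_stat}. Then there are $C,\omega>0$ with
\[
\|u(t)\|_{H^1}+\|c(t)-c^\infty\|_{H^1}\le Ce^{-\omega t},\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}\label{rem_main}
(a) These statements contain Theorems~1.1--1.4 of \cite{BFS}, numbered as in the preprint. There the two-dimensional results are stated for $c^0\in H^1\cap L^\infty$, and the exponential rate is stated for $\|u\|_2+\|c-c^\infty\|_1$.

(b) A nonnegative species of mass zero vanishes for all times and can be deleted from the system. We therefore assume positive masses from Section~\ref{global} on.

(c) The proofs use only classical linear theory and Sobolev-type inequalities. The facts needed are listed at the beginning of Sections~\ref{local} and~\ref{global}.
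\end{remark}

\section{Local in time well-posedness}\label{local}

Let $n,p,\xi$ be as in Theorem~\ref{thm_loc} and let $0<T\le1$. We abbreviate $X=W^{2-2/p}_p$ and $L^p(B)=L^p(0,T;B)$. On $\E_T^u$, $\E_T^c$ and $\E_T$ we use the norm
\[
\|v\|_{\E_T}=\|v(0)\|_X+\|\pa_tv\|_{L^p(L^p)}+\|v\|_{L^p(W^{2,p})}.
\]
Constants in this section do not depend on $T$. We rely on three linear results.

\begin{enumerate}
\item[(L1)] \emph{Elliptic regularity} \cite{Lunardi,Triebel}. Let $1<s<\infty$, $k\in\{0,1,2\}$ and $\lambda\ge1$. The maps $v\mapsto(\Delta v,\pa_\nu v+\tau v)$ and $v\mapsto(\lambda v-\Delta v,\pa_\nu v)$ are isomorphisms from $W^{k+2,s}$ onto $W^{k,s}\times W_s^{k+1-1/s}(\pa\Omega)$. The Neumann Laplacian $\Delta_N$ satisfies $\|\nabla(\lambda-\Delta_N)^{-1}\psi\|_s\le C\lambda^{-1/2}\|\psi\|_s$.
\item[(L2)] \emph{Traces} \cite{Amann}. The map $v\mapsto v(0)$ is bounded from $W^{1,p}(0,1;L^p)\cap L^p(0,1;W^{2,p})$ onto $X$ and has a bounded right inverse. With the above norm, $\E^c_T\inj C([0,T];X)$ uniformly in $T$.
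\item[(L3)] \emph{Maximal regularity} \cite{DHP,Giga,Sol}. Let $D>0$, $f\in L^p(L^p)$ and $v^0\in X$, with $\pa_\nu v^0=0$ if $p>3$. Then the problem $\pa_tv-D\Delta v=f$, $\pa_\nu v=0$, $v(0)=v^0$ has a unique solution in $\E^c_T$, and it depends boundedly on $(f,v^0)$, uniformly in $T$. The same holds in $\E^u_T$ for $\pa_tv+A_Sv=Pf$ with $v^0\in X\cap W^{1,p}_{0,\sigma}$.
\end{enumerate}

We first solve the linear no-flux problem
\begin{equation}\label{eq_lin}
\pa_tv-D\divv(\nabla v+g)=f,\qquad(\nabla v+g)\cdot\nu|_{\pa\Omega}=0,\qquad v(0)=v^0 .
\end{equation}

\begin{lemma}\label{lem_lin}
Let $f\in L^p(L^p)$, $g\in W^{1,p}((0,T)\times\Omega)$ and $v^0\in X$. If $p>3$, assume that $g(0)\in W^{1,p}$ and $(\nabla v^0+g(0))\cdot\nu=0$ on $\pa\Omega$. Then \eqref{eq_lin} has a unique solution $v\in\E^c_T$, which for $T=1$ depends boundedly on $(f,g,v^0)$. If $v^0=0$ and $g(0)=0$, then for every $\lambda\ge1$
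\begin{equation}\label{eq_lin_est}
\|v\|_{\E_T}\le C\|f\|_{L^p(L^p)}+C_\lambda\|g\|_{L^p(W^{1,p})}+C\lambda^{-1/2}\|\pa_tg\|_{L^p(L^p)},
\end{equation}
where only $C_\lambda$ depends on $\lambda$.
\end{lemma}

\begin{proof}
For a vector field $b\in W^{1,p}$ let $h=K_\lambda b\in W^{2,p}$ be the solution of
\[
\lambda h=\divv(\nabla h+b),\qquad(\nabla h+b)\cdot\nu|_{\pa\Omega}=0 .
\]
Integration by parts gives $\int h\psi=-\int b\cdot\nabla(\lambda-\Delta_N)^{-1}\psi$ for $\psi\in L^{p'}$. By (L1), $K_\lambda$ therefore extends to an operator on $L^p$ of norm at most $C\lambda^{-1/2}$.

It follows that $h=K_\lambda g$ lies in $\E_T^c$, with $\pa_th=K_\lambda\pa_tg$ and $h(0)=K_\lambda g(0)$. For $y=v-h$, problem \eqref{eq_lin} becomes
\[
\pa_ty-D\Delta y=f+D\lambda h-\pa_th,\qquad\pa_\nu y=0,\qquad y(0)=v^0-h(0).
\]
Here $y(0)\in X$ by (L2), and $\pa_\nu y(0)=0$ if $p>3$. All assertions now follow from (L3).
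\end{proof}

For $U=(u,c)\in\E_T$ with potential $\phi$, the nonlinear terms in \eqref{P} are
\[
f_0(U)=-(u\cdot\nabla)u-\rho\nabla\phi,\qquad f_i(U)=-u\cdot\nabla c_i,\qquad g_i(U)=z_ic_i\nabla\phi .
\]

\begin{lemma}\label{lem_nonlin}
There is a function $\eta$ with $\eta(T)\to0$ as $T\to0$ such that, for all $U,\tilde U\in\E_T$ of norm at most $R$,
\begin{align*}
\|f(U)-f(\tilde U)\|_{L^p(L^p)}&\le C(1+R)\,\eta(T)\|U-\tilde U\|_{\E_T},\\
\|g(U)-g(\tilde U)\|_{L^p(W^{1,p})}&\le C(1+R)\,\eta(T)\|U-\tilde U\|_{\E_T},\\
\|\pa_tg(U)-\pa_tg(\tilde U)\|_{L^p(L^p)}&\le C(1+R)\|U-\tilde U\|_{\E_T}.
\end{align*}
If $p>3$, then $g(U)(0)\in W^{1,p}$.
\end{lemma}

\begin{proof}
Since $2-(n+2)/p>-1$, we have $X\inj L^q$ for some finite $q>\max\{n,p\}$. Define $r$ by $1/r=1/p-1/q$. Then $W^{1,q}\inj L^\infty$, and $W^{1,p}\inj L^r$ is compact. Hence $\|v\|_{W^{1,r}}\le\delta\|v\|_{W^{2,p}}+C_\delta\|v\|_p$ for every $\delta>0$, and (L2) gives
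\begin{equation}\label{eq_emb}
\|v\|_{L^\infty(L^q)}\le C\|v\|_{\E_T},\qquad\|v\|_{L^p(W^{1,r})}\le\eta(T)\|v\|_{\E_T}
\end{equation}
with $\eta(T)=\inf_{\delta>0}(\delta+CC_\delta T^{1/p})$. By H\"older's inequality,
\begin{equation}\label{eq_prod}
\begin{aligned}
\|u\cdot\nabla v\|_p&\le C\|u\|_q\|v\|_{W^{1,r}},\\
\|v\nabla\psi\|_{W^{1,p}}&\le C\|v\|_{W^{1,p}}\|\psi\|_{W^{2,q}},\\
\|\pa_t(v\nabla\psi)\|_p&\le C\|\pa_tv\|_p\|\psi\|_{W^{2,q}}+C\|v\|_q\|\pa_t\psi\|_{W^{2,p}}.
\end{aligned}
\end{equation}
Write $\phi=\phi_\xi+G\rho$, where $G$ is the solution operator of \eqref{eq_poisson} for $\xi=0$. By (L1), $G$ is bounded from $L^s$ to $W^{2,s}$ for $1<s<\infty$, and the time-independent function $\phi_\xi$ lies in $W^{4,p}\inj W^{2,q}$. Thus $f$ and $g$ are sums of linear and bilinear terms in $U$, and each of these is estimated by \eqref{eq_emb} and \eqref{eq_prod}. The last assertion follows from the second line of \eqref{eq_prod}, because $X\inj W^{1,p}$ for $p>3$.
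\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_loc}]
For $U\in\E_T$ with $U(0)=(u^0,c^0)$, define $SU=(\bar u,\bar c)\in\E_T$ as follows. The field $\bar u$ solves $\pa_t\bar u+A_S\bar u=Pf_0(U)$ with $\bar u(0)=u^0$, and $\bar c_i$ solves \eqref{eq_lin} with data $D_i$, $f_i(U)$, $g_i(U)$, $c_i^0$. The strong solutions are the fixed points of $S$. If $U,\tilde U$ have the same initial value and norm at most $R$, then (L3), \eqref{eq_lin_est} and Lemma~\ref{lem_nonlin} give
\begin{equation}\label{eq_contr}
\begin{aligned}
\|SU-S\tilde U\|_{\E_T}&\le(1+R)\big(C_\lambda\eta(T)+C\lambda^{-1/2}\big)\|U-\tilde U\|_{\E_T}\\
&\le\tfrac12\|U-\tilde U\|_{\E_T},
\end{aligned}
\end{equation}
provided we choose first $\lambda$ large and then $T$ small, depending only on $R$.

By (L2) and (L3) there is $U^*\in\E_1$ with $U^*(0)=(u^0,c^0)$ whose norm is bounded in terms of $\|(u^0,c^0)\|_{\X_p}$. By the two lemmas, so is $R_0=\|SU^*-U^*\|_{\E_1}$. Take $R=\|U^*\|_{\E_1}+2R_0$ in \eqref{eq_contr}. Then $S$ is a contraction of
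\[
\{U\in\E_T:\ U(0)=(u^0,c^0),\ \|U-U^*\|_{\E_T}\le2R_0\}
\]
into itself. This proves existence, with $T$ as asserted. If two strong solutions agree at a time $t_0$, the estimate \eqref{eq_contr} for their difference, started at $t_0$, shows that they agree slightly beyond $t_0$. As they are continuous in time, they coincide. The regularity of $\pi$ and $\phi$ follows from \eqref{eq_pressure} and (L1), and the conservation of mass from the boundary conditions.

Finally let $c^0\ge0$. For $\delta>0$ put $\beta_\delta(s)=\max\{-1,\min\{s/\delta,0\}\}$ and $B_\delta(s)=\int_0^s\beta_\delta$. Since $p>(n+2)/3\ge2n/(n+2)$, we have $W^{1,p}\inj L^2$, so we may test the equation for $c_i$ with $\beta_\delta(c_i)\in H^1\cap L^\infty$. The convective term $\int u\cdot\nabla B_\delta(c_i)$ vanishes, and
\[
\Dt\int B_\delta(c_i)=-\frac{D_i}\delta\int_{\{-\delta<c_i<0\}}\big(|\nabla c_i|^2+z_ic_i\nabla\phi\cdot\nabla c_i\big)\le\frac{D_iz_i^2}{4}\,\delta\,\|\nabla\phi\|_2^2 .
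\]
Integrating in time and letting $\delta\to0$, we obtain $\int\max\{-c_i(t),0\}=0$.
\end{proof}

\section{Global well-posedness in two dimensions}\label{global}

From now on $n=p=2$. We use the inequalities of Sobolev-Poincar\'e, Gagliardo-Nirenberg and Nash for $v\in H^1$:
\begin{align}
\min_{k\in\R}\|v-k\|_2&\le C\|\nabla v\|_1,\label{eq_SP}\\
\|v\|_q&\le C_q\|v\|_2^{2/q}\|v\|_{H^1}^{1-2/q}\qquad(2\le q<\infty),\label{eq_GN}\\
\|v\|_2^2&\le C\|v\|_1\|v\|_{H^1}.\label{eq_Nash}
\end{align}
We also use that $A_S$ and $-\Delta_N$ are self-adjoint and nonnegative, and that $\|\nabla v\|_{H^1}\le C\|A_Sv\|_2$ and $\|\nabla v\|_{H^1}\le C\|\Delta_Nv\|_2$ on their respective domains \cite{Sohr,Triebel}. Lastly, let $\Gamma(x)=-\frac1{2\pi}\log|x|$. Green's formula at a boundary point $x\in\pa\Omega$ reads
\begin{equation}\label{eq_Green}
\tfrac12v(x)=-\int\Gamma(x-\cdot)\Delta v+\int_{\pa\Omega}\big(\Gamma(x-\cdot)\,\pa_\nu v-v\,\pa_\nu[\Gamma(x-\cdot)]\big),
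\end{equation}
see \cite[Chapter 6]{Kress}. By density it holds for all $v\in H^2$.

The scalar product
\[
\langle v,\tilde v\rangle_*=\ep\int\nabla v\cdot\nabla\tilde v+\ep\tau\int_{\pa\Omega}v\tilde v
\]
defines an equivalent norm $\|\cdot\|_*$ on $H^1$. The operator $G$, which solves \eqref{eq_poisson} for $\xi=0$, satisfies
\begin{equation}\label{eq_G}
\langle G\psi,v\rangle_*=\int\psi v,\qquad\psi\in L^2,\ v\in H^1 .
\end{equation}
The free energy and its dissipation rate are
\begin{align*}
E(u,c)&=\frac12\|u\|_2^2+\sum_i\int c_i\log c_i+\frac12\|\phi\|_*^2,\\
\DD&=\|\nabla u\|_2^2+\sum_i\int\frac{|j_i|^2}{D_ic_i}.
\end{align*}
On $\{c_i=0\}$ we have $\nabla c_i=0$ and hence $j_i=0$ almost everywhere. The last integrand is defined to be zero there.

Let $(u^0,c^0)\in\X_2$ with $c^0\ge0$ and masses $m_i>0$, and let $(u,c)$ be the strong solution on its maximal interval $[0,T_{max})$. Estimates are meant for almost every $t$ in this interval. In the next four lemmas, $C$ depends only on $\Omega$, $\xi$, the coefficients, the masses and $E(u^0,c^0)$. Since $\pa_t\phi=G\pa_t\rho$, the equations for $c_i$ and \eqref{eq_G} give
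\begin{equation}\label{eq_phit}
\langle\pa_t\phi,v\rangle_*=\sum_iz_i\int(c_iu+j_i)\cdot\nabla v,\qquad v\in H^1 .
\end{equation}

\begin{lemma}\label{lem_energy}
The function $t\mapsto E(u(t),c(t))$ is locally absolutely continuous with derivative $-\DD$. In particular,
\begin{equation}\label{eq_energy}
\|u\|_2+\|\phi\|_{H^1}+\sum_i\|c_i\log c_i\|_1\le C,\qquad\int_0^{T_{max}}\DD\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Test the equation for $c_i$ with $1+\log(c_i+\delta)$, where $\delta>0$. The convective term vanishes, and $\nabla c_i=-j_i/D_i-z_ic_i\nabla\phi$ gives
\[
\Dt\int(c_i+\delta)\log(c_i+\delta)=-\int\frac{|j_i|^2}{D_i(c_i+\delta)}-z_i\int\frac{c_i}{c_i+\delta}\,j_i\cdot\nabla\phi .
\]
We integrate in time and let $\delta\to0$, using monotone convergence for the first term on the right and dominated convergence for the other terms. This shows that $\int c_i\log c_i$ is locally absolutely continuous and yields the first of the identities
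\begin{align*}
\Dt\int c_i\log c_i&=-\int\frac{|j_i|^2}{D_ic_i}-z_i\int j_i\cdot\nabla\phi,\\
\frac12\Dt\|\phi\|_*^2&=\int\rho\,u\cdot\nabla\phi+\sum_iz_i\int j_i\cdot\nabla\phi,\\
\frac12\Dt\|u\|_2^2&=-\|\nabla u\|_2^2-\int\rho\,u\cdot\nabla\phi .
\end{align*}
The second is \eqref{eq_phit} with $v=\phi$, and the third is the momentum equation tested with $u$. Summation gives $\Dt E=-\DD$, and \eqref{eq_energy} follows because $s\log s\ge-1$.
\end{proof}

\begin{lemma}\label{lem_phi}
We have $\|\phi\|_\infty\le C$.
\end{lemma}

\begin{proof}
The Newton potential $\Phi(x)=\ep^{-1}\int\Gamma(x-y)\rho(y)\,dy$ is continuous on $\overline\Omega$, since $\rho\in L^2$. Young's inequality $sb\le s\log s+e^b$ gives
\[
c_i(y)\big|\log|x-y|\big|\le c_i(y)\log c_i(y)+|x-y|+|x-y|^{-1}.
\]
Hence $|\Phi|\le C$ on $\overline\Omega$ by \eqref{eq_energy}.

Now take $v=\phi$ in \eqref{eq_Green}. The volume integral equals $\Phi(x)$. Both boundary kernels are bounded in $L^2(\pa\Omega)$, uniformly in $x\in\pa\Omega$: the first is logarithmic, and the second is bounded because $|(x-y)\cdot\nu(y)|\le C|x-y|^2$ for $x,y\in\pa\Omega$. By \eqref{eq_energy}, $\phi$ and $\pa_\nu\phi=\xi-\tau\phi$ are bounded in $L^2(\pa\Omega)$ as well. Thus $|\phi|\le C$ on $\pa\Omega$. The maximum principle for the harmonic function $\phi-\Phi$ completes the proof.
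\end{proof}

We introduce the Slotboom variables $\zeta_i$ and the Boltzmann state $M=M(c)$ that has the same masses as $c$:
\begin{equation}\label{eq_M}
\zeta_i=c_ie^{z_i\phi},\qquad M_i=\kappa_ie^{-z_i\phi},\qquad\kappa_i=\frac{m_i}{\int e^{-z_i\phi}} .
\end{equation}
Then $j_i=-D_ie^{-z_i\phi}\nabla\zeta_i$ and $c_i-M_i=(\zeta_i-\kappa_i)e^{-z_i\phi}$. By Lemma~\ref{lem_phi}, the quantities $e^{z_i\phi}$, $\kappa_i$ and $M_i$ lie between $1/C$ and $C$. We use this without further mention.

\begin{lemma}\label{lem_diss}
We have
\[
\|c_i-M_i\|_2+\|\zeta_i-\kappa_i\|_2\le C\|\nabla\zeta_i\|_1,\qquad\|\nabla\zeta_i\|_1\le C\DD^{1/2}.
\]
\end{lemma}

\begin{proof}
The number $\kappa_i$ is the mean of $\zeta_i$ with respect to $e^{-z_i\phi}dx$, so it minimizes $k\mapsto\int(\zeta_i-k)^2e^{-z_i\phi}$. The first estimate thus follows from \eqref{eq_SP}. For the second one,
\[
\|\nabla\zeta_i\|_1\le C\|j_i\|_1\le Cm_i^{1/2}\|j_i/\sqrt{c_i}\|_2\le C\DD^{1/2}.\qedhere
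\]
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem_main}
The function $Y=\|\nabla u\|_2^2+\sum_iD_i\|\nabla\zeta_i\|_2^2$ is locally absolutely continuous on $[0,T_{max})$ and satisfies
\[
\Dt Y+Y\le C\DD\,(1+Y).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the equation for $w=(u,\zeta)$.}
Let $T<T_{max}$. Since $\phi\in W^{1,2}(0,T;H^2)$ and $H^2\inj L^\infty$ is an algebra, $e^{z_i\phi}\in W^{1,2}(0,T;H^2)$. Hence $\zeta\in\E_T^c$, and the no-flux condition becomes $\pa_\nu\zeta_i=0$. Put $\dot\phi=\pa_t\phi+u\cdot\nabla\phi$. As $\rho\nabla\phi$ and $\sum_ie^{-z_i\phi}\nabla\zeta_i$ differ by the gradient of $\sum_ic_i$, problem \eqref{P} gives
\begin{align*}
\pa_tu+A_Su&=-P\Big((u\cdot\nabla)u+\sum_ie^{-z_i\phi}\nabla\zeta_i\Big),\\
\pa_t\zeta_i-D_i\Delta_N\zeta_i&=-(u+D_iz_i\nabla\phi)\cdot\nabla\zeta_i+z_i\zeta_i\dot\phi .
\end{align*}
We write this system as $\pa_tw+\Aop w=F$ and set $Z=\|\Aop w\|_2^2$, so that $\|\nabla w\|_{H^1}^2\le CZ$. The operator $\Aop$ is self-adjoint and nonnegative, and $Y=\|\Aop^{1/2}w\|_2^2$. Therefore $Y$ is absolutely continuous on $[0,T]$, with $\Dt Y=2\int\Aop w\cdot\pa_tw\le-Z+\|F\|_2^2$. By H\"older's inequality,
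\begin{equation}\label{eq_Y}
\Dt Y+Z\le C\big(1+\|u\|_4^2+\|\nabla\phi\|_4^2\big)\|\nabla w\|_4^2+C\|\zeta\|_4^2\|\dot\phi\|_4^2 .
\end{equation}

\emph{Step 2: bounds in terms of $a=1+\|c\|_2$.}
No uniform bound for $a$ is known yet, but $a$ is controlled in two ways. Lemma~\ref{lem_diss} gives $\|\zeta\|_{H^1}^2\le C(1+Y)$ and the first of the estimates
\begin{equation}\label{eq_a}
a^2\le C(1+\DD),\qquad a^2\le C(1+Y)^{1/2}.
\end{equation}
The second follows from \eqref{eq_Nash} for $\zeta$, since $\|\zeta\|_1\le C$.

By \eqref{eq_energy} and Poincar\'e's inequality, $\|u\|_2^2\le C\min\{1,\DD\}$. Together with the first estimate in \eqref{eq_a} this yields $\|u\|_2\le Ca^{-1}\DD^{1/2}$. We also have $\|u\|_{H^1}\le C\DD^{1/2}$, $\|\nabla\phi\|_2\le C$ and $\|\nabla\phi\|_{H^1}\le Ca$. Thus \eqref{eq_GN} gives
\begin{equation}\label{eq_q}
\|u\|_q\le Ca^{-2/q}\DD^{1/2},\qquad\|\nabla\phi\|_q\le Ca^{1-2/q},\qquad q\in\{4,8\}.
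\end{equation}

\emph{Step 3: the last term in \eqref{eq_Y}.}
By \eqref{eq_q} and the definition of $\DD$,
\begin{align*}
\|u\cdot\nabla\phi\|_4&\le\|u\|_8\|\nabla\phi\|_8\le C(a\DD)^{1/2},\\
\|c_iu\|_{4/3}&\le\|c_i\|_2\|u\|_4\le C(a\DD)^{1/2},\\
\|j_i\|_{4/3}&\le\|\sqrt{c_i}\|_4\|j_i/\sqrt{c_i}\|_2\le C(a\DD)^{1/2}.
\end{align*}
For $\psi\in L^2$ take $v=G\psi$ in \eqref{eq_phit}. Since $G$ is bounded from $L^{4/3}$ to $W^{2,4/3}\inj W^{1,4}$, we obtain
\[
\Big|\int\psi\,\pa_t\phi\Big|\le C(a\DD)^{1/2}\|\nabla G\psi\|_4\le C(a\DD)^{1/2}\|\psi\|_{4/3}.
\]
Hence $\|\dot\phi\|_4^2\le Ca\DD$. Moreover, $\|\zeta\|_4^2\le Ca(1+Y)^{1/2}$ by \eqref{eq_GN}. The second estimate in \eqref{eq_a} now gives
\[
\|\zeta\|_4^2\|\dot\phi\|_4^2\le Ca^2(1+Y)^{1/2}\DD\le C\DD(1+Y).
\]

\emph{Step 4: conclusion.}
We have $\|u\|_4^4\le C\DD$ by \eqref{eq_GN} and \eqref{eq_energy}, and $\|\nabla\phi\|_4^4\le Ca^2\le C(1+\DD)$ by Step~2. Applying \eqref{eq_GN} to $\nabla w$, we bound the first term on the right of \eqref{eq_Y} by
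\[
C(1+\DD)^{1/2}Y^{1/2}Z^{1/2}\le\tfrac12Z+C(1+\DD)Y .
\]
So for some constant $C_1$,
\[
\Dt Y+\tfrac12Z\le C_1Y+C\DD(1+Y).
\]
Finally, $\|\nabla w\|_1\le C\DD^{1/2}$ by Lemma~\ref{lem_diss} and $\|\nabla u\|_2^2\le\DD$. Hence \eqref{eq_Nash} for $\nabla w$ gives $Y\le C\DD^{1/2}Z^{1/2}$, and therefore $(C_1+1)Y\le\frac12Z+C\DD$. The lemma follows.
\end{proof}

In the sequel, constants may also depend on $\|(u^0,c^0)\|_{\X_2}$.

\begin{proof}[Proof of Theorem~\ref{thm_glob}]
Lemma~\ref{lem_main} gives $\Dt\log(1+Y)\le C\DD$, so $Y$ is bounded on $[0,T_{max})$ by \eqref{eq_energy}. Thus $u$ and $\zeta$ are bounded in $H^1$. By \eqref{eq_a} and \eqref{eq_q}, $\nabla\phi$ is bounded in $L^4$, which implies
\begin{equation}\label{eq_mult}
\|ve^{-z_i\phi}\|_{H^1}\le C\|v\|_{H^1},\qquad v\in H^1 .
\end{equation}
Taking $v=\zeta_i$, we see that $(u,c)$ is bounded in $\X_2$. The existence time in Theorem~\ref{thm_loc} is uniform on bounded subsets of $\X_2$, so $T_{max}=\infty$.
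\end{proof}

\section{Steady states}\label{stat}

Fix masses $m_i>0$ and let
\[
\KK=\Big\{c\in L^2:\ c_i\ge0,\ \int c_i=m_i\ \text{for all }i\Big\}.
\]
The potential of $c\in\KK$ lies in $H^2\inj L^\infty$. Hence \eqref{eq_M} defines a map $M\colon\KK\to\KK\cap H^2$, which is continuous with respect to the $L^2$-norm. The following inequality will give both the uniqueness of the steady state and the rate of convergence.

\begin{lemma}\label{lem_convex}
Let $c,\tilde c\in\KK$ have the potentials $\phi,\tilde\phi$, and let $M=M(c)$. Then
\[
E(0,c)-E(0,\tilde c)+\frac12\|\phi-\tilde\phi\|_*^2\le\sum_i\int\frac{(c_i-M_i)^2}{M_i}.
\]
\end{lemma}

\begin{proof}
The electrical terms on the left add up to $\langle\phi-\tilde\phi,\phi\rangle_*$. By \eqref{eq_G} and the equality of the masses,
\[
\langle\phi-\tilde\phi,\phi\rangle_*=\sum_i\int(c_i-\tilde c_i)z_i\phi=-\sum_i\int(c_i-\tilde c_i)\log M_i .
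\]
The left-hand side of the assertion therefore equals
\[
\sum_i\int c_i\log\frac{c_i}{M_i}-\sum_i\int\tilde c_i\log\frac{\tilde c_i}{M_i}.
\]
Now use $s-1\le s\log s\le(s-1)^2+(s-1)$ for $s\ge0$, together with $\int c_i=\int\tilde c_i=\int M_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_stat}]
\emph{Characterization.}
Let $(u,c)$ be a steady state with $c\in\KK$. Lemma~\ref{lem_energy} gives $\DD=0$, so $u=0$ and $c$ solves \eqref{Ps}. Next, let $c\in\KK\cap H^2$ solve \eqref{Ps}. Testing with $\zeta_i$ gives $\int e^{-z_i\phi}|\nabla\zeta_i|^2=0$, so $c=M(c)$. Finally, let $c\in\KK$ satisfy $c=M(c)$. Then $c\in H^2$, $j_i=0$ and $-\rho\nabla\phi=\nabla\sum_ic_i$. So $(0,c)$ is a steady state, and by \eqref{eq_pressure} its pressure is $\sum_ic_i$ up to a constant. It remains to show that $M$ has exactly one fixed point in $\KK$.

\emph{Existence.}
Let $(u,c)$ be the global solution with $u^0=0$ and $c_i^0=m_i/|\Omega|$. By \eqref{eq_energy} and Lemma~\ref{lem_diss} there are times $t_k$ with $\|c(t_k)-M(c(t_k))\|_2\to0$. The sequence $c(t_k)$ is bounded in $H^1$, so a subsequence converges in $L^2$. Its limit is a fixed point of $M$.

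\emph{Uniqueness.}
For two fixed points $c,\tilde c$, apply Lemma~\ref{lem_convex} to $(c,\tilde c)$ and to $(\tilde c,c)$ and add. This gives $\|\phi-\tilde\phi\|_*^2\le0$. Hence $\phi=\tilde\phi$, and $c=M(c)=M(\tilde c)=\tilde c$.
\end{proof}

\section{Asymptotic behaviour}\label{asymp}

Let $(u,c)$ and $c^\infty$ be as in Theorem~\ref{thm_conv}, let $\phi^\infty$ be the potential of $c^\infty$, and put
\[
\Psi(t)=E(u(t),c(t))-E(0,c^\infty).
\]

\begin{lemma}\label{lem_Psi}
We have $\frac12\|\phi-\phi^\infty\|_*^2\le\Psi\le C\DD$.
\end{lemma}

\begin{proof}
The lower bound follows from Lemma~\ref{lem_convex} for the pair $(c^\infty,c)$, for which the right-hand side vanishes. For the pair $(c,c^\infty)$ the same lemma gives $\Psi\le\frac12\|u\|_2^2+C\|c-M\|_2^2$. This is at most $C\DD$ by Poincar\'e's inequality and Lemma~\ref{lem_diss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_conv}]
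Since $Y$ is bounded, Lemma~\ref{lem_main} gives $\Dt Y+Y\le K\DD$ for some constant $K$. Let $L=Y+(K+1)\Psi$. By Lemmas~\ref{lem_energy} and~\ref{lem_Psi} there is $\omega>0$ such that
\[
\Dt L\le-Y-\DD\le-2\omega L .
\]
Consequently,
\begin{equation}\label{eq_decay}
Y(t)+\|\phi(t)-\phi^\infty\|_{H^1}^2\le Ce^{-2\omega t},\qquad t\ge0 .
\end{equation}

It remains to return to the original variables. From $c_i-M_i=(\zeta_i-\kappa_i)e^{-z_i\phi}$, \eqref{eq_mult} and the first estimate of Lemma~\ref{lem_diss} we get
\[
\|u\|_{H^1}+\|c-M\|_{H^1}\le CY^{1/2}.
\]
Since $c^\infty=M(c^\infty)$ and the potentials are uniformly bounded, \eqref{eq_M} gives $\|M-c^\infty\|_2\le C\|\phi-\phi^\infty\|_2$. Furthermore,
\[
\nabla(M_i-c_i^\infty)=-z_iM_i\nabla(\phi-\phi^\infty)-z_i(M_i-c_i^\infty)\nabla\phi^\infty,
\]
where $\nabla\phi^\infty\in H^3\inj L^\infty$ by (L1). Hence $\|M-c^\infty\|_{H^1}\le C\|\phi-\phi^\infty\|_{H^1}$, and the theorem follows from \eqref{eq_decay}.
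\end{proof}

\end{document}
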